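\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\IAThree}{\IA_n(\Z/3)}
\newcommand{\gp}[1]{\langle #1\rangle}

\title{Finitely generated, finite lamination subgroups of $\IAThree$ are abelian or large}
\author{Claude}
\date{Autonomous unpublished manuscript}

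\begin{document}
\maketitle

\begin{abstract}
A subgroup of $\IAThree<\Out(F_n)$ that is not abelian contains a free group of rank two. When does it have a free quotient? We show that a finitely generated subgroup with finitely many attracting laminations is either abelian or large. For polynomially growing subgroups there are bounds independent of $n$. A subgroup of index at most two maps onto $F_2$, and after one further explicit congruence condition any two elements commute or generate a free group.
\end{abstract}

\tableofcontents

\section{Introduction}

The Tits alternative of Bestvina, Feighn and Handel \cite{BFH1,BFH2,BFH3} says that a subgroup of $\Out(F_n)$ is virtually abelian or contains $F_2$. Let $\IAThree$ be the kernel of the action of $\Out(F_n)$ on $H_1(F_n;\Z/3)$. Handel and Mosher \cite{HM:abelian} showed that for subgroups of $\IAThree$ the word `virtually' can be deleted. Guerch then proved that roots are unique in $\IAThree$ \cite{Guerch:roots} and established aperiodicity theorems for free products \cite{Guerch:aperiodic}.

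This paper concerns the other side of the alternative. There are three standard ways to strengthen the statement that a non-abelian group $H$ contains $F_2$.
\begin{enumerate}
\item $H$ is \emph{large}: some finite index subgroup maps onto $F_2$.
\item The index in (1) is uniformly bounded.
\item Any two elements of $H$ that do not commute generate a free group.
\end{enumerate}
All three hold in right-angled Artin groups \cite{AM,Baudisch}, and (3) holds in pure braid groups \cite{LM}. In $\Out(F_n)$, property (1) requires a hypothesis on $H$, because $\Out(F_n)$ has property (T) for $n\ge5$ \cite{KNO,KKN}.

A natural hypothesis comes from the work of Handel and Mosher on bounded cohomology \cite{HM:bounded}, which was one motivation for \cite{HM:abelian}. Let $\cL(H)$ be the set of attracting laminations of elements of $H$. One calls $H$ a \emph{finite lamination subgroup} if $\cL(H)$ is finite. Part II of \cite{HM:bounded} is devoted to these subgroups, and constructs actions of their finite index subgroups on hyperbolic spaces with WWPD elements. Our main theorem produces free quotients instead.

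\begin{theorem}\label{main}
Each finitely generated, finite lamination subgroup of $\IAThree$ is abelian or large.
\end{theorem}

The proof uses the largeness of free-by-cyclic groups, due to Button \cite{Button1,Button2} building on Hagen--Wise \cite{HW} and Agol \cite{Agol}. It also extends that result.

\begin{corollary}\label{extensions}
Suppose that $F$ is a finitely generated free normal subgroup of a group $G$ and that $G/F$ does not contain $F_2$. Then each finitely generated subgroup of $G$ that contains $F_2$ is large.
\end{corollary}

If $\cL(H)=\emptyset$ then $H$ is \emph{polynomially growing}, or PG. For such subgroups we prove (2) and (3), by elementary arguments that are insensitive to the rank. Let $\gamma_cF$ denote the lower central series of $F$, and put
\[
N(F)=F/F^3\gamma_3F,\qquad \Gamma_n=\ker\bigl(\Out(F_n)\to\Out(N(F_n))\bigr).
\]
The group $N(F_n)$ is finite, and $\IAThree/\Gamma_n$ is an elementary abelian $3$-group.

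\begin{theorem}\label{index two}
Each finitely generated, non-abelian PG subgroup of $\IAThree$ has a subgroup of index at most two that maps onto $F_2$.
\end{theorem}

\begin{theorem}\label{two generators}
Any two elements of a PG subgroup of $\Gamma_n$ either commute or freely generate a free group.
\end{theorem}

For $n\geq4$, index two cannot be replaced by index one, and $\Gamma_n$ cannot be replaced by $\IA_n(\Z/m)$ for any $m$; see Example~\ref{example}.

\begin{corollary}\label{uniform}
Let $H<\IAThree$ be a PG subgroup.
\begin{enumerate}
\item If $\phi,\psi\in H$ do not commute then $\phi^3,\psi^3$ freely generate a free group.
\item If $H$ is not abelian and $S$ is a finite generating set then two words of length at most $3$ in $S^{\pm1}$ freely generate a free group.
\end{enumerate}
\end{corollary}

Item (1) should be compared with the power alternatives of Bering for pairs of Dehn twists \cite{Bering}, where the exponent depends on $n$, and of Hagen, Martin and Sartori for free-by-cyclic groups \cite{HMS}.

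In Section~\ref{reduction} we reduce these results to three propositions about subgroups of free-by-abelian groups. Theorem~\ref{main} rests on the first of them. Throughout, a free group of rank at least two is identified with its group of inner automorphisms.

\begin{proposition}\label{large prop}
Suppose that $H<\Aut(F_n)$ is finitely generated, that its image in $\Out(F_n)$ is an abelian subgroup of $\IAThree$, and that $H\cap F_n$ is not abelian. Then $H$ is large.
\end{proposition}

Property (T) gives no evident obstruction to (3), but our methods do not prove (3) beyond t he PG case. We leave the following open.

\begin{question}
Is there a finite index subgroup of $\Out(F_n)$ in which any two elements commute or generate a free group? Is $\Gamma_n$ such a subgroup?
\end{question}

Section~\ref{background} collects the results that we quote, together with some basic lemmas. The three propositions are proved in Sections~\ref{sec:large}, \ref{sec:index two} and~\ref{sec:two generators}.

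\section{Reduction to free-by-abelian groups}\label{reduction}

A PG element of $\Out(F_n)$ is \emph{UPG} if it acts unipotently on $H_1(F_n;\Z)$. The group $\IAThree$ is torsion free, and its PG elements are UPG \cite[Corollary 5.7.6]{BFH1}. If $H<\IAThree$ preserves the conjugacy class of a free factor $B$, then the restriction $H|B<\Out(B)$ again acts trivially on $\Z/3$-homology. Its laminations are among those of $H$.

\medskip
\noindent\emph{Proof of Theorem~\ref{main} assuming Proposition~\ref{large prop}:}\ \
Suppose that $H$ is not abelian. By \cite[Theorem 1.1]{HM:abelian} it is not virtually abelian. A group with a large quotient is large, so we may replace $H$ by its restriction to an invariant free factor of least rank on which it is not virtually abelian.

Fact~\ref{automorphic lift} now provides a free factor $B$ and a quotient $H_1<\Aut(B)$ of $H$ that is not virtually abelian and whose image in $\Out(B)$ is $H|B$. This image is virtually abelian, and hence abelian. If $H_1\cap B$ were abelian then $H_1$ would be solvable. It would then be virtually abelian by \cite{BFH3}, since $\Aut(B)$ embeds in $\Out(B*\Z)$. Thus Proposition~\ref{large prop} applies to $H_1$. \qed

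\medskip
\noindent\emph{Proof of Corollary~\ref{extensions} assuming Proposition~\ref{large prop}:}\ \
Let $H<G$ be finitely generated and contain $F_2$. This copy of $F_2$ meets $F$ in a non-trivial normal subgroup, so $H\cap F$ is not abelian. The image of $H$ in $\Out(F)$ is a quotient of a subgroup of $G/F$. It therefore contains no $F_2$ and so is virtually abelian. Apply Proposition~\ref{large prop} to the image in $\Aut(F)$ of a suitable finite index subgroup of $H$. \qed

\medskip
For a free group $F$ we write $W(F)=H_1(F;\Z/3)$. If $F$ has rank at least two then the group of inner automorphisms of $N(F)$ is $W(F)$; see Section~\ref{sec:N}.

\begin{definition}
A \emph{unipotent extension} is a group $E=F\rtimes A$ in which $F$ is a finitely generated free group, $A$ is a finitely generated free abelian group, and the image of $A$ in $\Out(F)$ is UPG. The projection is denoted by $p\colon E\to A$. If $F$ has rank at most one then $E$ is abelian.

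If $F$ has rank at least two, we say that $E$ is \emph{tame} if each element of $E$ acts on $N(F)$ by an inner automorphism. This action is then a homomorphism $\pi\colon E\to W(F)$ that extends the natural map $F\to W(F)$.
\end{definition}

\begin{proposition}\label{index two prop}
Each non-abelian subgroup of a unipotent extension has a subgroup of index at most two that maps onto $F_2$.
\end{proposition}

\begin{proposition}\label{two generator prop}
In a tame unipotent extension, any two elements of $\ker\pi$ either commute or freely generate a free group.
\end{proposition}

\noindent\emph{Proof of Theorems~\ref{index two} and \ref{two generators} assuming Propositions~\ref{index two prop} and \ref{two generator prop}:}\ \
Let $H<\IAThree$ be finitely generated, non-abelian and PG. We claim that $H$ has a non-abelian quotient $H_1$ contained in a unipotent extension $E$. We claim further that if $H<\Gamma_n$ then $E$ can be chosen tame, with $H_1<\ker\pi$. Both theorems follow, because a two-generator group that maps onto $F_2$ is free of rank two.

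We induct on $n$. Unipotent subgroups of $GL_2(\Z)$ are abelian, so $n\ge3$. By Fact~\ref{kolchin} the preimage $\tilde H<\Aut(F_n)$ preserves a one-edge splitting $T$. The stabilizer $\tilde H_e$ of an edge $e$ maps isomorphically to $H$. Let $B_1,B_2<F_n$ be the stabilizers of the endpoints of $e$.

The restriction map $\tilde H_e\to\Aut(B_1)\times\Aut(B_2)$ is injective. This is clear if $F_n=B_1*B_2$. Otherwise $F_n=B_1*\gp t$ and $B_2=tB_1t^{-1}$. An element of the kernel then sends $t$ to $tb$ with $b$ central in $B_1$, and $b=1$ because $B_1$ has rank $n-1\geq 2$.

Hence the image $H_1$ of $\tilde H_e$ in $\Aut(B)$ is non-abelian for $B=B_1$ or $B=B_2$. In particular $B$ has rank at least two. If $H<\Gamma_n$ then $H_1$ acts trivially on $N(B)$ by Lemma~\ref{edge groups are deep}. If $H|B$ is not abelian we apply the inductive hypothesis to $H|B$. If $H|B$ is abelian we let $E=B\cdot H_1$ be its preimage in $\Aut(B)$. This extension splits by Fact~\ref{kolchin}, and the claim is proved. \qed

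\medskip
\noindent\emph{Proof of Corollary~\ref{uniform}:}\ \
The elements $\phi^3,\psi^3$ lie in $\Gamma_n$. They do not commute, by uniqueness of roots in $\IAThree$ \cite{Guerch:roots}, so (1) follows from Theorem~\ref{two generators}. The subgroup given by Theorem~\ref{index two} is generated by words of length at most $3$. Two of these words have non-commuting images in $F_2$, which proves (2). \qed

\begin{example}\label{example}
Let $a,b,c,d$ be part of a basis of $F_n$ and let $w=[b,c]$. Define $\phi$ by $a\mapsto aw$, and for $u\in\gp{a,w}$ define $\psi_u$ by $d\mapsto u^{-1}du$. All other basis elements are fixed. Then $\psi_u\psi_{u'}=\psi_{uu'}$ and $\phi\psi_u\phi^{-1}=\psi_{\phi(u)}$, so
\[
\gp{\phi,\psi_a}\cong\gp{a,w}\rtimes\gp\phi .
\]
This group fixes $b$ and $c$ and therefore embeds in $\Out(F_n)$. It is upper triangular, hence PG, and it acts trivially on $H_1(F_n;\Z)$. It is not abelian and it contains $\gp{\phi,\psi_w}\cong\Z^2$. Being a two-generator group that is not free, it does not map onto $F_2$.
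\end{example}

\section{Background}\label{background}

\subsection{Basics}

We use the terminology of \cite{BFH1} and \cite{FH}.

\paragraph{Free factor systems and laminations}
A free factor system is \emph{proper} if it is not $\{[F_n]\}$. The empty system is allowed. A subgraph $G'$ of a marked graph determines a free factor system $\F(G')$, which carries a line if and only if that line is contained in $G'$.

\begin{fact}[{\cite[Section 2.6]{BFH1}}]\label{support}
For each free factor system $\F$ and each set of lines $X$ there is a unique smallest free factor system that contains $\F$ and carries $X$. It is preserved by each outer automorphism that preserves $\F$ and $X$.
\end{fact}

\begin{fact}[{\cite[Theorem 4.28 and Lemma 4.21]{FH}, \cite[Section 3.1]{BFH1}}]\label{ct}
Suppose that $\alpha\in\Out(F_n)$ preserves a proper free factor system $\F$. Then a positive power of $\alpha$ is represented by a CT $f\colon G\to G$ with filtration $\emptyset=G_0\subset\dots\subset G_L=G$ such that the following hold.
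\begin{enumerate}
\item $\F=\F(G_s)$ for some $s<L$, and $\F(G_{L-1})$ is proper.
\item The elements of $\cL(\alpha)$ correspond bijectively to the exponentially growing strata. The lamination of the $r^{th}$ stratum is contained in $G_r$ but not in $G_{r-1}$.
\item If the top stratum is not exponentially growing then it is a single edge $e$, and $f(e)=eu$ for a possibly trivial path $u\subset G_{L-1}$.
\end{enumerate}
\end{fact}

\begin{fact}\label{laminations}
Suppose that $A<\IAThree$ is abelian.
\begin{enumerate}
\item $\cL(A)$ is finite and each of its elements is $A$-invariant \cite{HM:bounded}; see \cite[Section 2]{HM:abelian}.
\item For each $\Lambda\in\cL(A)$ there is a homomorphism $\PF_\Lambda\colon A\to\Z$ such that $\PF_\Lambda(\alpha)>0$ if and only if $\Lambda\in\cL(\alpha)$ \cite[Corollary 3.3.1]{BFH1}.
\item There is a bijection $\cL(\alpha)\leftrightarrow\cL(\alpha^{-1})$ that preserves free factor supports \cite[Lemma 3.2.4]{BFH1}.
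\end{enumerate}
\end{fact}

The next fact is the existence of \emph{automorphic lifts}. It is the first reduction step in Part II of \cite{HM:bounded}; the hyperbolic actions constructed there are not used in this paper.

\begin{fact}[\cite{HM:bounded}]\label{automorphic lift}
Suppose that $H<\IAThree$ is a finitely generated, finite lamination subgroup that is not virtually abelian. Suppose also that $H|B$ is virtually abelian for each proper free factor $B$ with $H$-invariant conjugacy class. Then for some such $B$, the restriction $H\to\Out(B)$ lifts to a homomorphism $H\to\Aut(B)$ whose image is not virtually abelian.
\end{fact}

\paragraph{Free-by-cyclic groups}

\begin{fact}\label{free by cyclic}
A finitely generated group that has a non-abelian free normal subgroup with infinite cyclic quotient is large.
\end{fact}

If the normal subgroup has infinite rank, or if the group contains $\Z^2$, this is proved in \cite{Button1}. In the remaining case the group is hyperbolic \cite{Brinkmann}, hence virtually special \cite{HW,Agol}, hence large. See \cite{Button2}.

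\paragraph{Trees}
Trees are simplicial and actions have no inversions. Suppose that a non-trivial group acts on a tree with trivial edge stabilizers. Then it contains a hyperbolic element or fixes a unique vertex. Indeed, each non-trivial elliptic element fixes exactly one vertex, and the product of two such elements with different fixed vertices is hyperbolic.

A \emph{one-edge splitting} of a free group $F$ is the Bass--Serre tree $T$ of a decomposition $F=B_1*B_2$ with $B_1,B_2\neq1$ (the \emph{separating case}), or of an HNN decomposition $F=B*\gp t$ (the \emph{non-separating case}). A group $E$ containing $F$ as a normal subgroup \emph{preserves} $T$ if the action of $F$ extends to an action of $E$ that is trivial on the oriented graph $F\backslash T$. In that case, for each edge $e$ and each endpoint $v$ of $e$, the stabilizers satisfy
\[
E=F\rtimes E_e,\qquad E_v=F_v\rtimes E_e .
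\]

\begin{fact}[{\cite[Theorem 1.1 and Proposition 4.44]{BFH2}}]\label{kolchin}
Suppose that $F\triangleleft E$ is free of finite rank at least two, and that the image of $E$ in $\Out(F)$ is a finitely generated UPG subgroup. Then $E$ preserves a one-edge splitting of $F$. For each vertex $v$ the image of $E_v$ in $\Out(F_v)$ is UPG.
\end{fact}

The splitting is dual to the top edge of the filtered graph provided by the Kolchin theorem.

\subsection{Unipotent extensions}

In this subsection $E=F\rtimes A$ is a unipotent extension that preserves a one-edge splitting $T$. Each vertex stabilizer $E_v$ is a unipotent extension of a free group of smaller rank, and $p$ maps each edge stabilizer $E_e$ isomorphically to $A$.

The abelian group $A$ acts unipotently on each of the free abelian groups $\gamma_cF/\gamma_{c+1}F$. Hence $E/\gamma_cF$ is a finitely generated, torsion free nilpotent group. Roots are unique in such groups. Since $\bigcap_c\gamma_cF=1$, roots are unique in $E$.

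\begin{lemma}\label{roots}
For all $g\in E$ and $k\ne0$, the elements $g$ and $g^k$ have the same fixed set in $T$.
\end{lemma}

\begin{proof}
Suppose that $g^k$ fixes an edge $e$, and let $s\in E_e$ satisfy $p(s)=p(g)$. Then $s^k=g^k$, so $g=s$ fixes $e$. If $g^k$ fixes a vertex $v$ then $g$ fixes some vertex $v'$. Each edge of $[v,v']$ is fixed by $g^k$ and hence by $g$, so $g$ fixes $v$.
\end{proof}

\begin{lemma}\label{character}
If $V<E$ is not contained in $E_e$, then some non-zero homomorphism $V\to\Z$ vanishes on $V\cap E_e$.
\end{lemma}

\begin{proof}
Choose $g=us\in V$ with $1\neq u\in F$ and $s\in E_e$, and choose $c$ with $u\notin\gamma_cF$. Let bars denote images in $E/\gamma_cF$. If $\bar g^k\in\bar E_e$ for some $k\ne 0$, then $\bar g^k=\bar s^k$ and so $\bar g=\bar s$, which is false. Thus the image of $V\cap E_e$ has infinite index in $\bar V$. An infinite index subgroup of a finitely generated nilpotent group has infinite index image in the abelianization, and the lemma follows.
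\end{proof}

\subsection{The quotient $N(F)$}\label{sec:N}

There is a central extension
\[
1\to\Lambda^2W(F)\to N(F)\to W(F)\to1
\]
in which commutators are given by the wedge product. If $B$ is a free factor of $F$ then $N(B)$ is a retract of $N(F)$, and it meets $\Lambda^2W(F)$ in $\Lambda^2W(B)$. We denote the class of $u\in F$ in $W(F)$ by $\{u\}$.

\begin{lemma}\label{edge groups are deep}
Suppose that $F\triangleleft E$ has finite rank at least two, that $E$ preserves a one-edge splitting of $F$, and that $E$ acts on $N(F)$ by inner automorphisms. Then each edge stabilizer $E_e$ acts trivially on $N(F)$.
\end{lemma}

\begin{proof}
Let $s\in E_e$ act as conjugation by $h\in W(F)$, and let $v$ be an endpoint of $e$. Since $s$ normalizes $F_v\neq 1$, we have $h\wedge W(F_v)\subset\Lambda^2W(F_v)$. This forces $h\in W(F_v)$.

In the separating case we get $h\in W(B_1)\cap W(B_2)=0$. In the non-separating case the endpoints of $e$ are $v$ and $tv$, where $F=F_v*\gp t$. Both are fixed by $s$, so $t^{-1}sts^{-1}\in F_v$. Therefore $h\wedge\{t\}\in\Lambda^2W(F_v)$, and again $h=0$.
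\end{proof}

In particular, suppose that $E$ is a tame unipotent extension. Then $\pi(E_e)=0$ and $\pi(E_v)=W(F_v)$. If $F_v$ has rank at least two then $E_v$ is tame, and its homomorphism to $W(F_v)$ is the restriction of $\pi$.

\section{Proof of Proposition~\ref{large prop}}\label{sec:large}

Let $A<\IAThree$ be the image of $H$. It is a finitely generated free abelian group. Choose a maximal proper $A$-invariant free factor system $\F$. By Fact~\ref{support}, maximality has the following consequence.
\begin{description}
\item[$(*)$] If an $A$-invariant set of lines is carried by a proper free factor system that contains $\F$, then it is carried by $\F$.
\end{description}
We will replace the components of $\F$ by finite quotients and show that the outer action of $A$ becomes virtually cyclic. Fillings were used in the study of free-by-cyclic groups in \cite{DHKT}, and the way we exploit maximality is modelled on \cite[Lemma 4.1]{HM:abelian}.

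Let $A_0$ be the set of $\alpha\in A$ such that $\F$ carries every element of $\cL(\alpha)$.

\begin{lemma}\label{cyclic quotient}
$A_0$ is a subgroup and $A/A_0$ is cyclic.
\end{lemma}

\begin{proof}
Let $\cL'$ be the set of elements of $\cL(A)$ that are not carried by $\F$. Given $\alpha\in A$, choose a CT as in Fact~\ref{ct}. By $(*)$ and Fact~\ref{laminations}(1), no element of $\cL'$ is contained in $G_{L-1}$. Hence $\cL(\alpha)$ contains at most one element of $\cL'$.

Apply this to $\alpha$ and to $\alpha^{-1}$. Among the integers $\PF_\Lambda(\alpha)$ with $\Lambda\in\cL'$, at most one is positive and at most one is negative. By Fact~\ref{laminations}(3), there is a positive one if and only if there is a negative one. None of the finitely many homomorphisms $\PF_\Lambda$ is zero, so some $\alpha$ lies outside all of their kernels. It follows that $\cL'$ is empty or has exactly two elements. In the first case $A_0=A$. In the second case the two homomorphisms have the same kernel, and this kernel is $A_0$.
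\end{proof}

\begin{lemma}\label{bounded crossing}
Suppose that $\alpha\in A_0$ and that $f\colon G\to G$ represents a power $\theta$ of $\alpha$ as in Fact~\ref{ct}. Then for each circuit $\sigma\subset G$, the number of times that $f^k_\#(\sigma)$ crosses edges outside $G_s$ is bounded independently of $k\ge0$.
\end{lemma}

\begin{proof}
Let $X$ be the set of lines $\ell$ for which there is a circuit $\sigma$ with the following property: for each finite subpath $\gamma$ of $\ell$ and each $m$, some $f^k_\#(\sigma)$ contains $m$ disjoint copies of $\gamma$.

The set $X$ is $A$-invariant. To see this, let $h\colon G\to G$ represent an element of $A$ and let $\gamma'$ be a finite subpath of $h_\#(\ell)$. By bounded cancellation there is a finite subpath $\gamma$ of $\ell$ such that $m$ disjoint copies of $\gamma$ in a circuit $\tau$ give $m$ disjoint copies of $\gamma'$ in $h_\#(\tau)$. Since $h_\#f^k_\#(\sigma)=f^k_\#h_\#(\sigma)$, the circuit $h_\#(\sigma)$ shows that $h_\#(\ell)\in X$.

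Since $\alpha\in A_0$, the top stratum is not exponentially growing. By Fact~\ref{ct}(3), the number of times that $f^k_\#(\sigma)$ crosses the top edge does not increase with $k$. Thus $X$ is carried by $\F(G_{L-1})$. By $(*)$, every line in $X$ is contained in $G_s$.

Now suppose that the lemma fails for $\sigma$. Then some oriented edge $\gamma_0$ outside $G_s$ occurs an unbounded number of times in the circuits $f^k_\#(\sigma)$. A finite path has only finitely many extensions by one edge at each end. We can therefore choose inductively such an extension $\gamma_{j+1}$ of $\gamma_j$ that also occurs an unbounded number of times. Each $\gamma_j$ then has an unbounded number of disjoint occurrences. The union of the $\gamma_j$ is a line in $X$ that is not contained in $G_s$, a contradiction.
\end{proof}

\noindent\textbf{Completion of the proof:}\ \
Let $K=H\cap F_n$ and write $F_n=B_1*\dots*B_q*F_r$, where $\F=\{[B_1],\dots,[B_q]\}$. We induct on $n$.

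Suppose first that $K$ is contained in a conjugate $B$ of some $B_i$. The group $H$ permutes the conjugates of the $B_i$, distinct conjugates intersect trivially, and $H$ normalizes $K\ne1$. Hence $H$ preserves $B$. The image of $H$ in $\Aut(B)$ contains $K$ as a group of inner automorphisms, and its image in $\Out(B)$ is $A|B$. It is large by induction, and so $H$ is large.

We may therefore assume that $K$ does not fix a vertex in the Bass--Serre tree of the decomposition. Then $K$ contains an element $u\neq1$ that is not conjugate into any $B_i$. Since $K$ is not abelian, there is $v\in K$ with $[u,vuv^{-1}]\ne1$. Let $B_i(m)$ be the intersection of the subgroups of $B_i$ of index at most $m$, and let $M$ be the normal closure of the $B_i(m)$ in $F_n$. Then $M$ is invariant under the preimage $E<\Aut(F_n)$ of $A$, and
\[
\bar F=F_n/M=B_1/B_1(m)*\dots*B_q/B_q(m)*F_r
\]
is virtually free.

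By normal forms in free products, we can choose $m$ so that $\bar u$ is hyperbolic in the Bass--Serre tree of $\bar F$ and $[\bar u,\bar v\bar u\bar v^{-1}]\ne1$. The image $\bar K$ of $K$ is then not virtually cyclic. Otherwise it would preserve the axis of $\bar u$. It would act faithfully on this axis because edge stabilizers are trivial, and the translations $\bar u$ and $\bar v\bar u\bar v^{-1}$ would commute.

Choose a characteristic free subgroup $F'<\bar F$ of finite index. Then $\bar K\cap F'$ is a non-abelian free group, and we have a homomorphism $E\to\Aut(F')$.

We claim that each $\Phi\in E$ representing an element $\alpha\in A_0$ has finite order in $\Out(F')$. Let $\theta$ and $f\colon G\to G$ be as in Lemma~\ref{bounded crossing}. Let $T$ be the tree obtained from the universal cover of $G$ by collapsing each component of the preimage of $G_s$. Since $M$ is generated by elliptic elements, $\bar T=M\backslash T$ is a tree. The group $\bar F$ acts cocompactly on $\bar T$ with finite stabilizers, so it has only finitely many conjugacy classes of any given translation length. By Lemma~\ref{bounded crossing}, the forward $\theta$-orbit of each conjugacy class has bounded translation length in $T$, and hence in $\bar T$. Thus every conjugacy class of $\bar F$ is $\Phi$-periodic.

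Each conjugacy class of $\bar F$ contains only finitely many conjugacy classes of $F'$, so every conjugacy class of $F'$ is $\Phi$-periodic. A power of $\Phi$ therefore fixes all classes of length at most two with respect to some basis of $F'$. The stabilizer of these classes in $\Out(F')$ is finite, which proves the claim.

The image of $F_n$ in $\Out(F')$ is finite. Modulo this finite normal subgroup, the image of $E$ is a quotient of $A$, and by the claim $A_0$ has finite image in that quotient. Lemma~\ref{cyclic quotient} now shows that the image of $E$ in $\Out(F')$ is virtually cyclic.

Consequently the image of $H$ in $\Aut(F')$ has a finite index subgroup $H'$ whose image in $\Out(F')$ is trivial or infinite cyclic. The kernel $H'\cap F'$ is free. It is not abelian, because it contains a finite index subgroup of $\bar K\cap F'$. Hence $H'$ is either a non-abelian free group or satisfies the hypotheses of Fact~\ref{free by cyclic}. In both cases $H'$ is large, and so $H$ is large. \qed

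\section{Proof of Proposition~\ref{index two prop}}\label{sec:index two}

Let $H$ be a non-abelian subgroup of the unipotent extension $E=F\rtimes A$. We induct on the rank of $F$, which is at least two. Let $T$ be a one-edge splitting preserved by $E$.

The group $H\cap F$ is non-trivial. If it contains no hyperbolic element then it fixes a unique vertex $v$. In that case $H<E_v$ and we are done by induction.

Otherwise choose an edge $e$ in the minimal $H$-invariant subtree, and collapse the edges of that subtree outside the orbit $He$. This gives a minimal splitting of $H$ over $C=H\cap E_e$.

Suppose that this splitting is an amalgam $H=V_1*_CV_2$. By minimality $V_i\ne C$. Lemma~\ref{character} gives surjections $V_i\to\Z$ that vanish on $C$, and so $H$ maps onto $\Z*\Z$.

Suppose that it is an HNN extension, with vertex group $V$, stable letter $t$ and associated subgroups $C,\ tCt^{-1}<V$. If $V=C$ then $t$ centralizes $C$, because $p$ is injective on $C$, and so $H$ is abelian. Hence $V\ne C$, and Lemma~\ref{character} gives a non-zero homomorphism $\beta\colon V\to\Z$ that vanishes on $C$. Since $p$ is injective on $C$, after multiplying $\beta$ by a positive integer we can find $\lambda\in\Hom(A,\Z)$ such that
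\[
\lambda(p(c))=\beta(tct^{-1})\qquad\text{for all }c\in C .
\]

Let $H_2<H$ be the index two subgroup of elements with even exponent sum in $t$. It is an HNN extension with vertex group
\[
V_2=V*_{tCt^{-1}}tVt^{-1},
\]
stable letter $t^2$, and associated subgroups $C$ and $t^2Ct^{-2}$. Define $\beta'\colon tVt^{-1}\to\Z$ by
\[
\beta'(tgt^{-1})=\lambda(p(g))-\beta(g).
\]
For $c\in C$ we have
\[
\beta'(tct^{-1})=\lambda(p(c))=\beta(tct^{-1}),\qquad
\beta'(t^2ct^{-2})=\lambda(p(c))-\beta(tct^{-1})=0 .
\]
Thus $\beta$ and $\beta'$ define a non-zero homomorphism $V_2\to\Z$ that vanishes on both associated subgroups. It follows that $H_2$ maps onto $\Z*\gp{t^2}$. \qed

\section{Proof of Proposition~\ref{two generator prop}}\label{sec:two generators}

In this section $E=F\rtimes A$ is a tame unipotent extension and $T$ is a one-edge splitting preserved by $E$. In Example~\ref{example}, $\phi$ commutes with one of its conjugates. The main work is to show that this cannot happen in $\ker\pi$. The induction requires a hypothesis on the conjugating element that is weaker than membership in $\ker\pi$.

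\begin{definition}
For $\xi\in A$, an element of $F$ is \emph{$\xi$-fixed} if it commutes with some element of $p^{-1}(\xi)$. Let $W_\xi(F)\subset W(F)$ be the span of the classes of the $\xi$-fixed elements. Define $W_\xi(F_v)$ in the same way, using $E_v$.
\end{definition}

The proof of the second item below, in which a crossing number that is $0$ or $\pm1$ is computed modulo $3$, follows the idea of the last step of \cite{HM:abelian}.

\begin{lemma}\label{crossing}
For each $\xi\in A$ and each vertex $v\in T$ the following hold.
\begin{enumerate}
\item $W_\xi(F)\cap W(F_v)=W_\xi(F_v)$.
\item Suppose that $x\in p^{-1}(\xi)$, that $y\in E$ satisfies $\pi(y)\in W_\xi(F)$, and that $x$ fixes both $v$ and $yv$. Then $yv=gv$ for some $g\in F$ that commutes with $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be any edge, with endpoints $v_1,v_2$. Let $s\in E_e$ satisfy $p(s)=\xi$, and let $Z$ be the centralizer of $s$ in $F$. If $s$ fixes $he$ for some $h\in F$, then $h^{-1}sh\in E_e$ has image $\xi$ and so equals $s$. Thus $Z$ acts transitively on the edges of the tree $\Fix(s)$. There are two possibilities.
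\begin{description}
\item[(segment)] $v_1$ and $v_2$ lie in different $Z$-orbits. Then $Z$ is generated by $Z\cap F_{v_1}$ and $Z\cap F_{v_2}$.
\item[(loop)] $v_2=zv_1$ for some $z\in Z$. Then $T$ is non-separating, $\{z\}\notin W(F_{v_1})$, and $Z$ is generated by $Z\cap F_{v_1}$ and $z$.
\end{description}

Let $u\ne1$ be an element of $F$ that commutes with $x\in p^{-1}(\xi)$. If $u$ is elliptic then $x$ fixes the unique vertex fixed by $u$. Hence $\{u\}$ lies in $W_\xi(F_{v_1})$ or $W_\xi(F_{v_2})$.

If $u$ is hyperbolic then $x$ acts by translation on its axis, so some $x^ku^{-j}$ with $k\ge1$ fixes the axis pointwise. After conjugating $u$ and $x$ by an element of $F$, we may assume that the axis contains $e$. Then $x^ku^{-j}=s^k$. Thus $u$ commutes with $s^k$, and $u\in Z$ by uniqueness of roots.

It follows that $W_\xi(F)$ is equal to
\begin{itemize}
\item $W_\xi(F_{v_1})\oplus W_\xi(F_{v_2})$ in the separating case;
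\item $W_\xi(F_{v_1})$ in the non-separating segment case;
\item $W_\xi(F_{v_1})\oplus\gp{\{z\}}$ in the loop case.
\end{itemize}
This proves (1).

For (2) we may assume that $yv\ne v$. Choose $e$ in $[v,yv]$, so that $x=s$. The vertices $v$ and $yv$ of $\Fix(s)$ lie in the same $F$-orbit, and we must show that they lie in the same $Z$-orbit. This is automatic in the separating case and in the loop case.

In the remaining case orient the edges of $T$ invariantly, and let $\mathrm{ht}$ be a function on the vertices that increases by one along each edge. There is a homomorphism $c\colon E\to\Z$ such that $\mathrm{ht}(gv)=\mathrm{ht}(v)+c(g)$. Both $c$ and $\pi$ vanish on $E_e$, the latter by Lemma~\ref{edge groups are deep}. Hence $c(g)\equiv0\bmod 3$ if and only if $\pi(g)\in W(F_{v_1})$. In particular $c(y)\equiv0\bmod3$.

On the other hand, $Z$ is generated by elliptic elements and so preserves $\mathrm{ht}$. Thus $\mathrm{ht}$ takes exactly two values on $\Fix(s)$. These values are consecutive, and their level sets are the two $Z$-orbits of vertices. Therefore $|c(y)|\le1$. We conclude that $c(y)=0$, and so $v$ and $yv$ lie in the same $Z$-orbit.
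\end{proof}

\begin{lemma}\label{commuting conjugates}
Suppose that $x,y\in E$ and that $\pi(y)\in W_\xi(F)$, where $\xi=p(x)$. If $x'=y^{-1}xy$ commutes with $x$ then $x'=x$.
\end{lemma}

\begin{proof}
We induct on the rank of $F$. Suppose that $w=x^{-1}x'\in F$ is non-trivial. It commutes with $x$ and $x'$.

Assume first that $w$ is hyperbolic. Then $x$ and $x'$ act on its axis by distinct translations. Being conjugate, they have the same translation length, so both are hyperbolic and they translate in opposite directions. Thus $y$ acts on the axis by a reflection. Then $y^2$ fixes the axis pointwise and $y$ does not, which contradicts Lemma~\ref{roots}.

Hence $w$ fixes a unique vertex $v$. This vertex is fixed by $x$ and $x'$, so $x$ fixes both $v$ and $yv$. Let $g$ be given by Lemma~\ref{crossing}(2) and put $y_1=g^{-1}y\in E_v$. Then $x'=y_1^{-1}xy_1$. Since $g$ is $\xi$-fixed, Lemma~\ref{crossing}(1) gives
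\[
\pi(y_1)=\pi(y)-\{g\}\in W_\xi(F)\cap W(F_v)=W_\xi(F_v).
\]
Either $E_v$ is abelian or the inductive hypothesis applies to it. In both cases $x'=x$, a contradiction.
\end{proof}

We will recognize free subgroups as follows. Let $\rho$ be a homomorphism from the fundamental group of a graph of groups to $E$ that is injective on vertex groups.
\begin{description}
\item[$(**)$] If there is a locally injective, $\rho$-equivariant simplicial map from the Bass--Serre tree to $T$, then $\rho$ is injective.
\end{description}
Indeed, such a map of trees is injective, so the kernel of $\rho$ fixes every vertex.

The next lemma is a special case of a theorem of Kapovich and Weidmann \cite{KW}. We include the short proof.

\begin{lemma}\label{nielsen}
Suppose that $H<E$ is generated by two elements, is not free, and does not fix a vertex of $T$. Then there are generators $x,y$ of $H$ and a vertex $v$ such that $yv\ne v$ and $x$ fixes $[v,yv]$.
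\end{lemma}

\begin{proof}
Choose generators $x,y$ that minimize the sum of translation lengths $\ell(x)+\ell(y)$, with $\ell(x)\le\ell(y)$. Both are non-trivial.

Suppose that $x$ is hyperbolic. If the two axes share a segment of length $\ell(x)$, then one of $x^{\pm1}y$ has translation length at most $\ell(y)-\ell(x)$, contrary to minimality. If they do not, then $H$ is free by ping-pong. So $x$ is elliptic.

Suppose that $y$ is also elliptic. Then $\Fix(x)$ and $\Fix(y)$ are disjoint. Applying Lemma~\ref{roots} and $(**)$ to the segment between them gives $H=\gp x*\gp y$. So $y$ is hyperbolic.

Let $J$ be the intersection of $\Fix(x)$ with the axis of $y$. We are done if $J$ has length at least $\ell(y)$, so suppose that it does not. The quotient of the axis by $\gp y$ is a circle. We make it into a graph of groups with fundamental group $\gp x*\gp y$, as follows. If $J\ne\emptyset$, place $\gp x$ on the vertices and edges of $J$. If $J=\emptyset$, attach the shortest segment from the axis to $\Fix(x)$ and place $\gp x$ at its far endpoint. All other groups are trivial.

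By Lemma~\ref{roots}, the natural map from the Bass--Serre tree to $T$ is locally injective, with one possible exception: $J$ is a single vertex $v$, and some $x^k$ carries the first edge of $[v,yv]$ to the first edge of $[v,y^{-1}v]$. In that event $\ell(x^ky)<d(v,x^kyv)=\ell(y)$, contrary to minimality. Hence $H$ is free by $(**)$, a contradiction.
\end{proof}

\noindent\textbf{Completion of the proof:}\ \
We induct on the rank of $F$. Suppose that $H<\ker\pi$ is generated by two elements and is neither abelian nor free. Each $E_v$ is abelian or is a tame unipotent extension of smaller rank. So by induction, each two-generator subgroup of $E_v\cap\ker\pi$ is abelian or free. In particular $H$ does not fix a vertex.

Let $x,y,v$ be as in Lemma~\ref{nielsen} and let $x'=y^{-1}xy$. Since $H$ is not abelian, $x'\ne x$. By Lemma~\ref{commuting conjugates}, $x$ and $x'$ do not commute. Both lie in $E_v\cap\ker\pi$, so $V=\gp{x,x'}$ is free with basis $x,x'$.

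Let $e$ and $e'$ be the first edges of $[v,yv]$ and $[v,y^{-1}v]$. They are fixed by $x$ and $x'$ respectively. Since $p$ is injective on edge stabilizers and $p(V)=\gp{p(x)}=\gp{p(x')}$, we have
\[
V\cap E_e=\gp x,\qquad V\cap E_{e'}=\gp{x'}.
\]
These subgroups are not conjugate in $V$, so $e$ and $e'$ lie in different $V$-orbits.

Now consider the abstract HNN extension
\[
\hat H=\gp{V,\hat y\mid \hat y^{-1}x\hat y=x'},
\]
which is free with basis $x,\hat y$. Map $\hat H$ onto $H$ by $\hat y\mapsto y$. After subdivision, the Bass--Serre tree of $\hat H$ maps equivariantly to $T$, with a fundamental edge going isometrically to $[v,yv]$. At the base vertex the map on directions is
\[
V/\gp x\ \sqcup\ V/\gp{x'}\longrightarrow Ve\ \sqcup\ Ve',
\]
which is a bijection by the previous paragraph. By $(**)$, $\hat H\to H$ is an isomorphism. Thus $H$ is free, and this contradiction proves Proposition~\ref{two generator prop}. \qed

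\end{document}
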